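\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Valence in several variables]{The valence of harmonic polynomials in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P,Q:\CC^d\to\CC^d$ be polynomial maps of degrees $n\ge m\ge1$. We prove that the maximum number of nondegenerate zeros of $P+\ol Q$, divided by $n^{2d}$, lies between $4^{1-d}m/n$ and $C_d(m/n)^{1/(4d+3)}$. Thus, for fixed $m$, B\'ezout's bound has the wrong order of growth in every dimension. On the other hand, the planar principle that the valence is at most a constant times the topological degree fails in every dimension $d\ge2$. When $Q$ takes its values in a line, we show that the exact order is $mn^{2d-1}$. The general upper bound holds for all polyanalytic systems. Its proof uses neither dynamics nor gauge theory, and is based on constructing a large isotropic subspace for Hermite's form.
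\end{abstract}

\maketitle

\section{Introduction}

How many zeros can a harmonic polynomial $p(z)+\ol{q(z)}$ have if $\deg p=n$ and $\deg q=m<n$? This question goes back to Sheil-Small \cite{SS}. Counted with sign, there are $n$ zeros, while B\'ezout's theorem allows $n^2$. Wilmshurst \cite{W} showed that $n^2$ is the maximum for $m=n-1$, and he predicted linear growth in $n$ when $m$ is fixed. For $m=1$, Khavinson and \'Swi\k{a}tek \cite{KS} obtained the bound $3n-2$ from holomorphic dynamics, and Geyer \cite{G} showed that it is sharp. The same method gave the bound of Khavinson and Neumann \cite{KN} for gravitational lenses.

Wilmshurst's precise formula was disproved by Lee, Lerario and Lundberg \cite{LLL}. Lundberg \cite{L} then found examples with $\lceil n\sqrt m\,\rceil$ zeros by an averaging argument, so the slope of a linear bound has to depend on $m$. Linear growth was recently established by Lundberg, Rosen and Zhang, who answered a more general question of Eremenko as follows.

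\begin{thm}[{\cite[Theorem 1.1]{LRZ}}]\label{thm:LRZ}
Let $f\in\CC[z,w]$ have degree $n$ in $z$ and degree $m$ in $w$, where $n>m\ge1$. If $f(z,\bar z)$ has finitely many zeros in $\CC$, then it has at most $(4m+1)n-5m$ of them.
\end{thm}

In the plane, then, a low degree in $\bar z$ keeps the valence within a constant factor of the topological degree. The goal of this paper is to find out what remains of this principle for systems of equations. Such systems describe fixed points of antiholomorphic maps, critical points of holomorphic sections \cite{DSZ}, and images in multiplane gravitational lensing \cite{KLP,Perry}. The planar methods do not carry over. One of them counts critical orbits of a map of the sphere, and the other rests on the Thom conjecture \cite{KM}, a theorem about four-manifolds. We know of no earlier general bound for such systems that improves on the order given by B\'ezout's theorem.

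For $d\ge1$ and $n\ge m\ge1$, let $N_d(n,m)$ be the maximum number of nondegenerate zeros of a map
\[
P+\ol Q:\CC^d\to\CC^d,
\]
where $P$ and $Q$ are holomorphic polynomial maps of degrees at most $n$ and $m$. A zero is \emph{nondegenerate} if the real Jacobian determinant does not vanish there. By Sard's theorem, $N_d(n,m)$ is also the maximum number of preimages of a regular value. If $m<n$ and $P$ is generic, the topological degree is $n^d$, and products of planar examples have valence of this order when $m$ is fixed. B\'ezout's theorem gives $N_d(n,m)\le n^{2d}$. Our main result places the truth strictly between these two orders for every $d\ge2$.

\begin{thm}\label{thm:main}
For each $d\ge1$ there is a constant $C_d$ such that, for all $n\ge m\ge1$,
\[
mn\lceil n/2\rceil^{2d-2}\ \le\ N_d(n,m)\ \le\ C_d\,n^{2d}\Big(\frac mn\Big)^{\frac1{4d+3}}.
\]
The lower bound holds already for maps with $Q=(0,\dots,0,q)$.
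\end{thm}

In particular, $N_d(n,m)/n^{2d}$ tends to zero if and only if $m/n$ does. For $m=1$, the valence can exceed the topological degree by a factor of order $n^{d-1}$.

The upper bound does not depend on harmonicity. Below, $\deg_z$ and $\deg_w$ are the total degrees in $z\in\CC^d$ and $w\in\CC^d$.

\begin{thm}\label{thm:upper}
Let $n\ge m\ge1$, and let $f_1,\dots,f_d\in\CC[z,w]$ satisfy $\deg_zf_i\le n$ and $\deg_wf_i\le m$. Then the map $z\mapsto f(z,\bar z)$ has at most $C_d\,n^{2d}(m/n)^{1/(4d+3)}$ nondegenerate zeros in $\CC^d$.
\end{thm}

For the class of maps that contains our examples, the lower bound has the right order in both $n$ and $m$.

\begin{thm}\label{thm:rankone}
Suppose $\deg P\le n$ and $\deg Q\le m$, where $n>m\ge1$, and suppose $Q(\CC^d)$ lies in a complex line. Then $P+\ol Q$ has at most $4mn^{2d-1}+n^d$ nondegenerate zeros. Hence the maximum over this class is comparable to $mn^{2d-1}$, with constants depending only on $d$.
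\end{thm}

\begin{remark}
We have not determined the exact order of $N_d(n,m)$ for unrestricted $Q$ when $d\ge2$; see Section \ref{sec:exponent}. For $d=1$, Theorem \ref{thm:upper} is weaker than Theorem \ref{thm:LRZ}, although it gives a subquadratic bound by elementary algebra. Theorem \ref{thm:LRZ} is used only in the proof of Theorem \ref{thm:rankone}.
\end{remark}

Let us outline the proofs. For the upper bound, we treat $\bar z$ as an independent variable and show that almost all of the resulting complex solutions are spurious. The number of genuine solutions is the signature of Hermite's form, so it suffices to find an isotropic subspace of nearly half the dimension. The Euler--Jacobi formula has been used to find such subspaces in the work of Petrovsky and Oleinik \cite{PO}, Arnold \cite{Arn} and Khovanskii \cite{Kh}, where it bounds \emph{signed} counts of zeros. To count zeros without sign, one has to multiply by the Jacobian, whose degree is too high for that argument. We get around this by filtering the polynomials in such a way that the entries of the Jacobian matrix count as new variables of degree one. This filtration grows slowly, in the manner of a F\o lner sequence. Pairing it with its annihilator produces the subspace.

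For the lower bound, the last equation is a variant of the equation $\e z^n+q+\ol q=0$ used in \cite{L}, which in turn is related to the intersecting lines of \cite{W}. It confines $z_1$ to a neighborhood of $m$ lines. The other $d-1$ equations are holomorphic and are built by patchworking in the sense of Viro \cite{V}. Each of them multiplies by about $n/2$ both the number of curves and the angle through which every curve turns. Averaging over a random phase converts the total turning into zeros.

Section \ref{sec:prelim} reviews residues and Hermite's form. Theorems \ref{thm:upper}, \ref{thm:main} and \ref{thm:rankone} are proved in Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:rankone}, respectively. Section \ref{sec:concl} contains some consequences and an open problem.

\section{Residues and Hermite's form}\label{sec:prelim}

The two lemmas in this section are classical; see \cite[Ch.~4]{BPR} and \cite{CDS}. We include proofs in the form that we need. Write $\NN=\{0,1,2,\dots\}$ and $\one=(1,\dots,1)\in\NN^d$, and let $[w^\beta]a$ denote the coefficient of $w^\beta$ in a polynomial $a(w)$. Put
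\[
\tau(z,w)=(\bar w,\bar z),\qquad a^*=\ol{a\circ\tau}\quad\text{for }a\in\CC[z,w].
\]
Thus $a^*$ is the polynomial obtained from $a$ by conjugating the coefficients and interchanging $z$ and $w$. The zeros of $f(z,\bar z)$ correspond to the fixed points of $\tau$ in the $\tau$-invariant set
\[
Z=\{x\in\CC^{2d}: f_1(x)=\dots=f_d(x)=f_1^*(x)=\dots=f_d^*(x)=0\}.
\]
Let $J$ be the Jacobian determinant of $(f,f^*)$ with respect to $(z,w)$. Then $J(z,\bar z)$ is the real Jacobian determinant of $f(z,\bar z)$. We call $f$ \emph{simple} if $J$ has no zeros on $Z$.

Fix $n\ge m\ge1$, and put $\nu=4n$ and $R=\nu^d$. We call $f$ \emph{monic} if
\begin{equation}\label{eq:monic}
f_i=z_i^\nu-g_i(z,w),\qquad \deg_zg_i\le n,\qquad\deg_wg_i\le m\qquad(1\le i\le d).
\end{equation}
Assume this for the rest of the section. Since $\deg g_i\le2n$, the leading forms of $f_i$ and $f_i^*$ are the pairwise coprime monomials $z_i^\nu$ and $w_i^\nu$. Hence both $\{f_i\}$ and $\{f_i,f_i^*\}$ are Gr\"obner bases for any order that refines the total degree \cite[Ch.~2]{CLO}. With $B=\{0,\dots,\nu-1\}^d$, this has two consequences.

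First, the monomials $z^\alpha w^\beta$ with $\alpha,\beta\in B$ form a basis of $\cA=\CC[z,w]/(f,f^*)$. If $f$ is simple, then $Z$ has exactly $R^2$ points, and $\cA$ is the algebra of all functions on $Z$.

Second, every polynomial $a$ is congruent modulo $(f)$ to a unique polynomial of the form $\sum_{\alpha\in B}a_\alpha(w)z^\alpha$, which is found by repeatedly replacing $z_i^\nu$ by $g_i$. We define
\[
\lambda(a)=a_{(\nu-1)\one}\in\CC[w].
\]
The map $\lambda$ is $\CC[w]$-linear and vanishes on the ideal $(f)$. The replacements do not raise the total degree, so $\deg\lambda(a)\le\deg a-d(\nu-1)$.

\begin{lemma}[Hermite]\label{lemma:Hermite}
Let $f$ be monic and simple. Suppose that $u_1,\dots,u_M$ are linearly independent in $\cA$ and that $\sum_{x\in Z}u_i(x)u_j^*(x)=0$ for all $i,j$. Then $f(z,\bar z)$ has at most $R^2-2M$ zeros.
\end{lemma}

\begin{proof}
Let $N$ be the number of fixed points of $\tau$ in $Z$. The Hermitian form $\sum_{x\in Z}u(x)\ol{v(\tau x)}$ is positive definite on the space of $\tau$-invariant functions, which has dimension $(R^2+N)/2$. It vanishes on the span of the $u_i$. These two subspaces meet only in $0$, so $M+(R^2+N)/2\le R^2$.
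\end{proof}

For $k\in\NN^d$, write $(g^*)^k=\prod_i(g_i^*)^{k_i}$, and define
\[
\Lambda_k(a)=\big[w^{\nu k+(\nu-1)\one}\big]\,\lambda\big(a\,(g^*)^k\big),\qquad \Lambda(a)=\sum_{k\in\NN^d}\Lambda_k(a).
\]
The sum is finite, because comparing degrees shows that
\begin{equation}\label{eq:degree}
\Lambda_k(a)=0\quad\text{whenever}\quad\deg a<2n|k|+2d(\nu-1).
\end{equation}

\begin{lemma}[Euler--Jacobi]\label{lemma:EJ}
If $f$ is monic and simple, then $\sum_{x\in Z}a(x)=\Lambda(Ja)$ for every polynomial $a$.
\end{lemma}

\begin{proof}
Clearly $\Lambda$ vanishes on $(f)$. Let $e_i$ be the $i$th unit vector. We have $\Lambda_k(ag_i^*)=\Lambda_{k+e_i}(aw_i^\nu)$ for all $k$, and $\Lambda_k(aw_i^\nu)=0$ if $k_i=0$. Summing over $k$ gives $\Lambda(af_i^*)=0$. So $\Lambda$ is a functional on $\cA$, and $\Lambda(a)=\sum_{x\in Z}c_xa(x)$ for some constants $c_x$.

Fix $x\in Z$ and write $X=(z,w)$. We may express the column vector $(f,f^*)$ as $D(X)(X-x)$, where $D$ is a $2d\times2d$ polynomial matrix that differs from $\operatorname{diag}(X_i^{\nu-1})$ by terms of degree less than $\nu-1$. Then $\det D$ equals $J(x)$ at $x$ and vanishes at the other points of $Z$. Its leading form is $\prod_iX_i^{\nu-1}$, so \eqref{eq:degree} gives $\Lambda(\det D)=1$. Therefore $c_xJ(x)=1$.
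\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

In this section, $C$ denotes a positive constant that depends only on $d$ and may change from line to line. Let $N$ be the number of nondegenerate zeros of $f(z,\bar z)$, and put
\[
\delta=(m/n)^{1/(4d+3)}.
\]
We must show that $N\le C\delta R^2$. B\'ezout's theorem gives $N\le(2n)^{2d}$, so we may assume that $\delta$ is smaller than any given constant depending on $d$.

Nondegenerate zeros survive small perturbations. We add $\e z_i^\nu$ to $f_i$ and divide by $\e$, which makes $f$ monic. The critical values of $(f,f^*):\CC^{2d}\to\CC^{2d}$ lie in a proper algebraic subset, and such a set contains no open piece of $\{(c,\bar c):c\in\CC^d\}$. So, after subtracting a small constant vector from $f$, we may assume that $f$ is monic and simple and that $f(z,\bar z)$ has at least $N$ zeros.

Define the \emph{height} of a monomial by
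\[
\hgt(z^\alpha w^\beta)=\frac mn|\alpha|+|\beta|,
\]
and the height of a polynomial as the largest height of its monomials. We have $\hgt(z_i^\nu)=4m$ and $\hgt(g_i)\le2m$, so reduction modulo $(f)$ does not raise the height. Hence
\begin{equation}\label{eq:height}
\deg\lambda(a)\le\hgt a,\qquad\deg_wa\le\hgt a,\qquad\deg a\le\frac nm\hgt a.
\end{equation}

The next lemma reduces the vanishing of $\Lambda$ to a condition that involves $f$ alone, and not $f^*$. It is the step that exploits the low degree in $\bar z$.

\begin{lemma}\label{lemma:vanish}
Let $f$ be any monic system, and let $a,b$ be polynomials of height at most $H$. If $\lambda(az^\beta)=0$ for all $|\beta|\le2H$, then $\Lambda(ab^*)=0$.
\end{lemma}

\begin{proof}
If $|k|\le H/m$, then $\deg_z\big(b^*(g^*)^k\big)\le\deg_wb+m|k|\le2H$. Since $\lambda$ is $\CC[w]$-linear, the hypothesis gives $\Lambda_k(ab^*)=0$. If $|k|>H/m$, then $\deg(ab^*)\le2Hn/m<2n|k|$, and $\Lambda_k(ab^*)=0$ by \eqref{eq:degree}.
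\end{proof}

We now fix the integers
\[
\mu=\lceil n\delta^{2d+1}\rceil,\qquad L=\lceil d\nu/\mu\rceil,\qquad h=\lfloor\mu/4\rfloor,\qquad h_1=4m(L+2d+1),\qquad H=h+h_1.
\]
Since $n\delta^{2d+1}=m\delta^{-(2d+2)}$, the integer $\mu$ is large when $\delta$ is small. Also $L\le C\delta^{-(2d+1)}$, and so $h_1\le C\delta\mu$. For small $\delta$ we therefore have
\begin{equation}\label{eq:param}
\mu\le 2n\delta^{2d+1}\le n,\qquad h_1\le C\delta h,\qquad 2H\le\mu.
\end{equation}

Let $s_1,\dots,s_{2d^2}$ be the polynomials $\partial f_i/\partial z_j$ and $\partial f_i/\partial w_j$, listed in any order. Each has height at most $4m$. Put $U_0=\{0\}$, and for $l\ge1$ define
\[
U_l=\operatorname{span}_\CC\Big\{s^\kappa z^\beta:\ |\kappa|+\frac{|\beta|}\mu\le l\Big\}.
\]
The elements of $U_l$ have height at most $4ml$, because $\mu\le n$. For $1\le l\le L$, define
\[
V_l=\Big\{b=\sum_{\alpha\in B}b_\alpha(w)z^\alpha:\ \deg b_\alpha\le h,\ \ \lambda(ab)=0\text{ for all }a\in U_{l+d+1}\Big\}.
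\]
The polynomials $\sum_{\alpha\in B}b_\alpha z^\alpha$ with $\deg b_\alpha\le h$ have height at most $h+4dm$. Consequently,
\begin{equation}\label{eq:H}
\hgt(ab)\le H\quad\text{for every such polynomial $b$ and every }a\in U_{L+d+1}.
\end{equation}

Let $\KK=\CC(w)$. The algebra $\KK[z]/(f)$ has dimension $R$ over $\KK$, and $\lambda$ extends to a $\KK$-linear functional on it. Let $r_l$ and $\rho_l$ be the dimensions over $\KK$ of the spans of $U_l$ and $V_l$ in this algebra. Then $r_0=0$. Also $r_L=R$, since $U_L$ contains $z^\alpha$ for all $\alpha\in B$. The construction rests on the following two estimates.

\begin{lemma}\label{lemma:slow}
For all $l\ge1$ we have $r_l-r_{l-1}\le C\delta R$.
\end{lemma}

\begin{lemma}\label{lemma:dual}
For $1\le l\le L$ we have $\rho_l\ge R-r_l-C\delta R$.
\end{lemma}

We first deduce the theorem from these lemmas. For each $1\le l\le L$, choose $r_l-r_{l-1}$ polynomials $a_{l,i}\in U_l$ so that all the $a_{l,i}$ together form a $\KK$-basis of $\KK[z]/(f)$. For each $l$, choose also $\rho_l$ polynomials $b_{l,j}\in V_l$ that are independent over $\KK$. The number of triples $(l,i,j)$ is
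\begin{equation}\label{eq:M}
\begin{aligned}
M=\sum_{l=1}^L(r_l-r_{l-1})\rho_l&\ge\sum_{l=1}^L(r_l-r_{l-1})(R-r_l)-C\delta R^2\\
&=\frac{R^2}2-\frac12\sum_{l=1}^L(r_l-r_{l-1})^2-C\delta R^2\ \ge\ \frac{R^2}2-C\delta R^2.
\end{aligned}
\end{equation}
We would like to apply Lemma \ref{lemma:Hermite} to the products $a_{l,i}b_{l,j}^*$. To make sure that they are independent in $\cA$, we perturb the system once more.

Each of the independence statements above says that a certain minor is a nonzero polynomial in $w$. Choose $w_0\in\CC^d$ at which none of these finitely many minors vanishes. For $t\in\RR$ and any polynomial $a$, put
\[
a^t(z,w)=a\big(z,\,w_0+t(w-w_0)\big).
\]
This substitution is a ring homomorphism that fixes $z$ and does not raise degrees or heights. Thus $f^t$ is monic. We mark the objects associated with $f^t$ by the subscript $t$. Uniqueness of the reduced form gives
\begin{equation}\label{eq:subst}
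\lambda_t(a^t)=\lambda(a)^t.
\end{equation}
Consider the $M$ polynomials
\[
u_{l,i,j}=a_{l,i}^t\,(b_{l,j}^t)^*.
\]
At $t=0$, the polynomials $f^0$ and $a_{l,i}^0$ involve only $z$, while $(f^0)^*$ and $(b_{l,j}^0)^*$ involve only $w$. We have
\[
\cA_0=\CC[z]/(f^0)\ \otimes\ \CC[w]/\big((f^0)^*\big).
\]
By the choice of $w_0$, the $a_{l,i}^0$ are independent in the first factor, and for each $l$ the $(b_{l,j}^0)^*$ are independent in the second. So the $u_{l,i,j}$ are independent in $\cA_0$. Their coordinates in the monomial basis of $\cA_t$ are polynomials in $t$. Hence they are independent in $\cA_t$ for all but finitely many $t$.

Fix such a $t$ close to $1$. Since $f^1=f$, the $R^2$ simple points of $Z$ persist and account for all of $Z_t$. Thus $f^t$ is simple, and $f^t(z,\bar z)$ has at least $N$ zeros.

We claim that $\sum_{x\in Z_t}u(x)v^*(x)=0$ for any two polynomials
\[
u=a^t(b^t)^*,\quad v=(a')^t\big((b')^t\big)^*,\qquad a\in U_l,\ b\in V_l,\ a'\in U_{l'},\ b'\in V_{l'},
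\]
where $1\le l,l'\le L$. The form is Hermitian, so we may assume $l\le l'$. By Lemma \ref{lemma:EJ}, the sum equals $\Lambda_t(J_tuv^*)$. Expand $J_t$ along its first $d$ rows, and use the identities
\[
\frac{\partial f_i^*}{\partial z_j}=\Big(\frac{\partial f_i}{\partial w_j}\Big)^*,\qquad\frac{\partial f_i^*}{\partial w_j}=\Big(\frac{\partial f_i}{\partial z_j}\Big)^*
\]
for the system $f^t$. This shows that $J_t$ is a linear combination of products $S^t(T^t)^*$, where $S$ and $T$ are $d\times d$ minors of the matrix $(\partial f/\partial z,\partial f/\partial w)$. It is therefore enough to prove that
\begin{equation}\label{eq:term}
\Lambda_t\Big((Sab')^t\,\big((Ta'b)^t\big)^*\Big)=0.
\end{equation}
The minors $S$ and $T$ are polynomials of degree $d$ in the $s_j$. By \eqref{eq:H}, both $Sab'$ and $Ta'b$ have height at most $H$. If $|\beta|\le2H$, then $|\beta|\le\mu$ by \eqref{eq:param}, so
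\[
Sz^\beta a\in U_{l+d+1}\subset U_{l'+d+1}.
\]
Since $b'\in V_{l'}$, it follows that $\lambda(Sab'z^\beta)=0$. By \eqref{eq:subst}, also $\lambda_t\big((Sab')^tz^\beta\big)=0$. Lemma \ref{lemma:vanish} now gives \eqref{eq:term}, which proves the claim.

Lemma \ref{lemma:Hermite} and \eqref{eq:M} yield $N\le R^2-2M\le C\delta R^2$, as required. It remains to prove the two estimates. The first uses Macaulay's standard monomials, and the second is a version of Siegel's lemma.

\begin{proof}[Proof of Lemma \ref{lemma:slow}]
Put $E=2d^2+d=d(2d+1)$, and regard $s^\kappa z^\beta$ as a formal monomial in $E$ variables, of weight $|\kappa|+|\beta|/\mu$. Counting the monomials of weight at most $l$ and using \eqref{eq:param}, we get
\[
r_l\le(l+1)^{2d^2}(\mu l+1)^d\le C\mu^dl^E\le CR(\delta l)^E.
\]
We also have $r_l\le R$. Using the first bound if $\delta l\le1$ and the second otherwise gives
\begin{equation}\label{eq:linear}
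r_l\le C\delta lR.
\end{equation}
This settles the case $l=1$, so let $l\ge2$.

Order the formal monomials by weight, breaking ties lexicographically. Call a monomial \emph{standard} if its image in $\KK[z]/(f)$ is not a $\KK$-linear combination of the images of smaller monomials. Exactly $r_l$ standard monomials have weight at most $l$. The order is compatible with multiplication, so every divisor of a standard monomial is standard.

Let $\mathcal S$ be the set of standard monomials with weight in $(l-1,l]$, so that $|\mathcal S|=r_l-r_{l-1}$. In each member of $\mathcal S$, some variable contributes at least $l/(2E)$ to the weight. Fix a variable $X$, of weight $1/p$ with $p\in\{1,\mu\}$, and let $\mathcal S_X$ consist of the members of $\mathcal S$ to which $X$ contributes at least this much. Dividing a member of $\mathcal S_X$ by powers of $X$ produces at least $pl/(2E)$ standard monomials of weight at most $l$. A given monomial arises in this way from at most $p$ members of $\mathcal S_X$, because their weights lie in $(l-1,l]$. Hence
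\[
|\mathcal S_X|\cdot\frac{pl}{2E}\le p\,r_l.
\]
Summing over the $E$ variables gives $r_l-r_{l-1}\le2E^2r_l/l$, and \eqref{eq:linear} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:dual}]
Put $r=r_{l+d+1}$, and choose $a_1,\dots,a_r\in U_{l+d+1}$ with the same $\KK$-span as $U_{l+d+1}$ in $\KK[z]/(f)$. Then $V_l$ is defined by the $r$ equations $\lambda(a_ib)=0$. By \eqref{eq:height} and \eqref{eq:H}, each $\lambda(a_ib)$ is a polynomial in $w$ of degree at most $H$. Counting unknowns and linear conditions, we find
\[
\dim_\CC V_l\ge R\binom{h+d}d-r\binom{H+d}d.
\]
On the other hand, the $\KK$-span of $V_l$ is a $\rho_l$-dimensional subspace of $\KK^B$, so it projects injectively to some $\rho_l$ of the coordinates $b_\alpha$. Hence $\dim_\CC V_l\le\rho_l\binom{h+d}d$. Together these inequalities give
\[
\rho_l\ge R-r\prod_{j=1}^d\frac{h+h_1+j}{h+j}\ge R-r\Big(1+\frac{h_1}h\Big)^d\ge R-r-C\delta R,
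\]
where the last step uses \eqref{eq:param} and $r\le R$. Finally, $r\le r_l+C\delta R$ by Lemma \ref{lemma:slow}. This proves the lemma, and with it Theorem \ref{thm:upper}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:lower}

The upper bound is a special case of Theorem \ref{thm:upper}, so we turn to the examples. Call a smooth path $\gamma:[0,1]\to\CC\setminus\{0\}$ \emph{monotone} if $\Im(\gamma'/\gamma)$ never vanishes. The total variation of its argument,
\[
\Theta(\gamma)=\int_0^1\big|\Im(\gamma'/\gamma)\big|,
\]
will be called its \emph{turning}. Put $k=\lceil n/2\rceil$. For $t>0$, define
\[
G_t(x,y)=\sum_{i=0}^kt^{i^2}x^{k\sigma_i}y^i,\qquad
\sigma_i=\begin{cases}0,&k-i\text{ even},\\1,&k-i\text{ odd}.\end{cases}
\]
This polynomial has total degree $2k-1\le n$. The following lemma shows that the equation $G_t(x,y)=0$ multiplies both the number of paths and their turning by $k$.

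\begin{lemma}\label{lemma:zigzag}
Let $\gamma$ be a monotone path. For all sufficiently small $t>0$ and all $s\in[0,1]$, the polynomial $G_t(\gamma(s),\cdot\,)$ has $k$ simple roots. These roots trace $k$ monotone paths, and the turning of each tends to $k\,\Theta(\gamma)$ as $t\to0$.
\end{lemma}

Assuming the lemma, we construct the map. Let
\[
q(z_1)=(z_1-1)^m.
\]
The set $\{\Re q=0\}$ consists of $m$ lines through the point $1$, none of which passes through $0$. Along each line the argument of $z_1$ is strictly monotone and varies by $\pi$. Choose a long segment on each line. This gives $m$ monotone paths whose turning is as close to $\pi$ as we wish.

We apply Lemma \ref{lemma:zigzag} to these paths with a small parameter $t_1$, then to the resulting paths with a small parameter $t_2$, and so on, $d-1$ times in all. Put
\[
P_j(z)=G_{t_j}(z_j,z_{j+1})\qquad(1\le j\le d-1).
\]
We obtain $mk^{d-1}$ simple paths in $\CC^d$, each parametrized by a segment in the $z_1$-plane, on which
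\begin{equation}\label{eq:curve}
P_1=\dots=P_{d-1}=0,\qquad\Re q(z_1)=0.
\end{equation}
Two of these paths can meet only where $z_1=1$. The last coordinate of each path is monotone, with turning as close to $\pi k^{d-1}$ as we wish. We may thus arrange that the sum $\Theta$ of these turnings satisfies
\[
\frac{n\Theta}\pi>mnk^{2d-2}-1.
\]

Now choose $\theta$ uniformly at random in $[0,\pi)$, and consider the equation
\begin{equation}\label{eq:phase}
\Im\big(e^{i\theta}z_d^n\big)=0.
\end{equation}
On a path whose last coordinate has turning $\Theta_0$, the expected number of solutions is $n\Theta_0/\pi$. By linearity of expectation, the expected total over all the paths is $n\Theta/\pi$. Only finitely many values of $\theta$ give a solution with $z_1=1$. So there is a $\theta$ for which \eqref{eq:curve} and \eqref{eq:phase} have at least $mnk^{2d-2}$ distinct common solutions on the paths, all with $z_1\ne1$.

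These are nondegenerate solutions of a system of $2d$ real equations. Indeed, $\partial P_j/\partial z_{j+1}\ne0$ along the paths, so the equations $P_j=0$ locally define a smooth complex curve with coordinate $z_1$. On this curve, $\Re q$ has nonzero differential wherever $z_1\ne1$, and its zero set is the path. Along the path, the left side of \eqref{eq:phase} has simple zeros because $z_d$ is monotone.

It follows that the solutions persist, and stay nondegenerate, if the equation $\Re q=0$ is replaced by $2\Re q+\e\Re(e^{i\theta}z_d^n)=0$ with $\e>0$ small. This equation and \eqref{eq:phase} are, up to a constant factor, the real and imaginary parts of
\[
\e e^{i\theta}z_d^n+q(z_1)+\ol{q(z_1)}=0.
\]
So we set $P_d=\e e^{i\theta}z_d^n+q(z_1)$ and $Q=(0,\dots,0,q(z_1))$. Then $\deg P\le n$ and $\deg Q=m$, and $P+\ol Q$ has at least $mnk^{2d-2}$ nondegenerate zeros. It remains to prove the lemma.

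\begin{proof}[Proof of Lemma \ref{lemma:zigzag}]
Fix $j\in\{1,\dots,k\}$ and substitute $y=t^{-(2j-1)}\eta$. Since
\[
i^2-i(2j-1)+j(j-1)=(i-j)(i-j+1),
\]
we have
\[
t^{j(j-1)}G_t\big(x,t^{-(2j-1)}\eta\big)=\sum_{i=0}^kt^{(i-j)(i-j+1)}x^{k\sigma_i}\eta^i.
\]
The right side is a polynomial in $t$, $x$ and $\eta$. At $t=0$ it equals $\eta^{j-1}(x^{k\sigma_{j-1}}+x^{k\sigma_j}\eta)$. For $x\ne0$ this has the simple nonzero root $\eta=-x^{\pm k}$, where the sign depends only on $j$.

By the implicit function theorem, for small $t$ this root continues to a root $\eta_{j,t}(s)$ along $x=\gamma(s)$, and $\eta_{j,t}\to-\gamma^{\pm k}$ in $C^1[0,1]$ as $t\to0$. The path $y_j=t^{-(2j-1)}\eta_{j,t}$ therefore satisfies $y_j'/y_j\to\pm k\gamma'/\gamma$ uniformly. So it is monotone for small $t$, and its turning tends to $k\,\Theta(\gamma)$. The roots $y_1,\dots,y_k$ have different orders of magnitude, so they are distinct. Since $G_t$ has degree $k$ in $y$, they are all simple.
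\end{proof}

\section{Proof of Theorem \ref{thm:rankone}}\label{sec:rankone}

We reduce to the planar case by elimination. After a linear change of coordinates in the target, and after moving a constant into $P$, we have $Q=(0,\dots,0,q)$. Let $N$ be the number of nondegenerate zeros. We make three small perturbations, each of which preserves these $N$ zeros and the form of $Q$.

First, we perturb $P$ so that the homogeneous parts of degree $n$ of its components have no common zero other than the origin. Then $P$ is a proper map of degree $n^d$, and
\begin{equation}\label{eq:proper}
|z|\le K\big(1+|P(z)|\big)^{1/n}
\end{equation}
for some constant $K$.

Second, we arrange that $q$ takes distinct values at the $N$ zeros. Suppose that two of them, $z$ and $z'$, satisfy $q(z)=q(z')$. Choose a complex affine function $\ell$ with $\ell(z)=0\ne\ell(z')$, and replace $q$ by $q_\e=q+\e\ell$ with $\e>0$ small. The zero $z$ stays in place, and $z'$ moves to a nearby zero $z'_\e$. If $q_\e(z'_\e)=q_\e(z)$, then the equations give $P(z'_\e)=P(z')$. The fibers of $P$ are finite, so $z'_\e=z'$. This forces $\ell(z')=0$, a contradiction. Thus the two values have been separated, and we repeat this for the other pairs.

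Third, by Sard's theorem we may subtract a small constant vector from $P$ so that all the zeros of $P+\ol Q$ are nondegenerate. There are then finitely many of them.

For $u,w\in\CC$, define
\[
\Phi(u,w)=\prod_{P(z)=(0,\dots,0,-w)}\big(u-q(z)\big),
\]
where the points of the fiber are repeated according to multiplicity. This is a monic polynomial in $u$ of degree $a=n^d$. Since $P$ is proper, its coefficients are entire functions of $w$. By \eqref{eq:proper} they are $O(|w|^{mn^{d-1}})$ as $w\to\infty$. So $\Phi$ is a polynomial whose degree $b$ in $w$ satisfies $b\le mn^{d-1}<a$.

We have $\Phi(u,\bar u)=0$ exactly when $u=q(z)$ for some zero $z$ of $P+\ol Q$. Hence $\Phi(u,\bar u)$ has finitely many zeros, and it has at least $N$. If $b=0$, then $N\le a$. Otherwise Theorem \ref{thm:LRZ} gives
\[
N\le(4b+1)a\le4mn^{2d-1}+n^d.
\]
The last assertion of the theorem follows by combining this with Theorem \ref{thm:main}. \qed

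\section{Concluding remarks}\label{sec:concl}

\subsection{Fixed points of antiholomorphic maps}
Take $m=1$ in Theorem \ref{thm:main}. After a small perturbation, $Q$ is an invertible affine map and $P$ is proper of degree $n^d$. The equation $P+\ol Q=0$ can then be written as $z=\ol{F(z)}$, where $F$ is a polynomial map of degree $n$ and topological degree $n^d$. So an antiholomorphic polynomial self-map of $\CC^d$ of degree $n$ can have at least $4^{1-d}n^{2d-1}$ nondegenerate fixed points. It never has more than $C_d\,n^{2d-1/(4d+3)}$. In particular, for $d\ge2$ there is no analogue of the theorem of \cite{KS} with a bound of order $n^d$.

\subsection{Other systems of degree one in $\bar z$}
Let $p$ be a polynomial of degree at most $n$ on $\CC^d$. Off the zero set of $p$, the critical points of $|p|^2/(1+|z|^2)^n$ are the solutions of
\[
(1+|z|^2)\,\frac{\partial p}{\partial z_i}=n\bar z_i\,p\qquad(1\le i\le d).
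\]
These equations have degree at most $n$ in $z$ and degree one in $\bar z$. By Theorem \ref{thm:upper}, the Fubini--Study norm of a section of $\mathcal O(n)$ on $\CC\mathbb P^d$ has $O(n^{2d-1/(4d+3)})$ nondegenerate critical points away from its zeros. For a random section, the average number has order $n^d$ \cite{DSZ}.

Likewise, consider a gravitational lens with $d$ planes and at most $n$ point masses in each. After conjugating and clearing denominators, the lens equations of \cite{KLP} satisfy the hypotheses of Theorem \ref{thm:upper} with $m=1$. The same estimate therefore holds for the number of nondegenerate images, whereas the bound in \cite{Perry} has order $n^{2d}$. Our lower bound does not apply to either of these special classes.

\subsection{The exact exponent}\label{sec:exponent}
Theorems \ref{thm:main} and \ref{thm:rankone} suggest the conjecture that
\[
N_d(n,m)\le C_d\,mn^{2d-1}
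\]
for all $d$ and all $n\ge m\ge1$. It holds for $d=1$ by Theorem \ref{thm:LRZ}. We have not proved it for any $d\ge2$, even when $m=1$. The exponent $1/(4d+3)$ in Theorem \ref{thm:upper} has not been optimized, but the main loss comes from treating the entries of the Jacobian matrix as independent variables in Lemma \ref{lemma:slow}. A proof of the conjecture along these lines would presumably have to use the fact that these entries are derivatives of the equations.

\end{document}
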